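\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vp}{\varphi}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Faber--Krahn inequalities for transmission eigenvalues]{Faber--Krahn inequalities in every dimension: interior transmission eigenvalues and related compressed plate problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the interior transmission problem
\[
\Delta w+\lambda n w=0,\qquad \Delta v+\lambda v=0\quad\text{in }\Omega\subset\R^N,\qquad w-v\in H^2_0(\Omega),
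\]
with a constant index $n>1$. We prove that, in every dimension and for all large $n$, the ball is the only open set of given volume that minimizes the first positive eigenvalue. It also minimizes the real part and the modulus over the whole complex spectrum. Optimality of the ball was known only in the plane. For $N\ge10$ our threshold for $n$ is explicit, and the best threshold exceeds $1$ by a quantity of exact order $N^{-2/3}$. We deduce that the ball minimizes the first eigenvalue of a clamped plate for a range of compressions beyond the buckling load.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $n>1$, and let $\Omega\subset\R^N$ be an open set with $0<|\Omega|<\infty$. This paper concerns the numbers $\lambda\in\mathbb{C}\setminus\{0\}$ for which
\begin{equation}\label{eq}
\begin{cases}
\Delta w+\lambda n w=0,\quad \Delta v+\lambda v=0\quad\text{in }\Omega,\\
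w-v\in H^2_0(\Omega)
\end{cases}
\end{equation}
has a solution $(v,w)\neq(0,0)$ in $L^2(\Omega)\times L^2(\Omega)$. They are the \emph{transmission eigenvalues} of $\Omega$, and we write $\Lambda(\Omega,n)$ for the least positive one. We ask whether the \emph{Faber--Krahn inequality}
\begin{equation}\label{FK}
\Lambda(\Omega,n)\ge\Lambda(\Omega^*,n)
\end{equation}
holds, where $\Omega^*$ is a ball with $|\Omega^*|=|\Omega|$. Indices $0<n<1$ are reduced to this case by exchanging $v$ and $w$.

Problem \eqref{eq} comes from the scattering of time-harmonic waves by a penetrable body with refractive index $n$. If a Lipschitz body with connected exterior does not scatter some incident wave of wave number $k$, then $k^2$ is a transmission eigenvalue. Real transmission eigenvalues can be recovered from far field data, and they are used to estimate material parameters, see \cite{CCH}. Thus \eqref{FK} gives the lowest frequency at which such a body of given volume can be invisible to an incident wave.

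Real eigenvalues exist by \cite{PaSy,CGH}. The classical lower bound, due to Colton, P\"aiv\"arinta, and Sylvester \cite{CPS}, is $\Lambda(\Omega,n)\ge\lambda_1^D(\Omega)/n$, where $\lambda_1^D$ is the first Dirichlet eigenvalue of $-\Delta$. It is not sharp on balls. Kleefeld \cite{Kleefeld} conjectured from planar computations that the disk minimizes the eigenvalue of least modulus. The work closest to ours is that of Colbrook and Drysdale \cite{CD}, which treats $N=2$. They disproved the conjecture at the index $j_{0,2}^2/j_{0,1}^2$ and showed that, above this index, the disk is optimal precisely beyond a finite threshold, both for $\Lambda$ and for the least modulus. Their argument for large $n$ uses the regularity of planar optimal supports and a comparison for functions of one sign. As far as we know, \eqref{FK} has not been established for any $n$ in any dimension $N\ge3$.

As $n\to\infty$, the product $n\Lambda(\Omega,n)$ tends to the buckling load of the clamped plate $\Omega$, and \eqref{FK} becomes the P\'olya--Szeg\H{o} conjecture. That conjecture was proved only recently by Dai, Sun, and Zhang \cite{DSZ,DSZ2}, who built on a planar preprint of Tang and Zhang; see also \cite{Mortazavi}. Finite values of $n$ correspond to plates compressed \emph{beyond} the buckling load. In that regime the ball cannot always be optimal, as the computations of Antunes, Buoso, and Freitas \cite{ABF} had indicated.

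We prove \eqref{FK} for large $n$ in every dimension, together with uniqueness and a bound for the non-real eigenvalues (Theorem \ref{th:main}). For $N\ge10$ we give an explicit range of indices (Theorem \ref{th:explicit}). Any fixed $n>1$ belongs to this range once $N$ is large. On the other hand, \eqref{FK} fails at an explicit index $n_*$, equal to $4$ in $\R^3$ (Theorem \ref{th:failure}). Together, these results determine the critical contrast $n-1$ up to a factor $\sqrt2+o(1)$ as $N\to\infty$.

Eigenfunctions may change sign and cannot be symmetrized in $H^2$. As in \cite{AB,CD}, we minimize over functions instead of domains, on the weakly closed set
\[
\cD(V):=\big\{u\in H^2(\R^N)\ :\ |\{u\neq0\}|\le V\big\}.
\]
Two tools then replace the regularity theory of the free boundary. The first is an exact identity (Proposition \ref{prop:identity}). It turns the fourth order comparison with the ball into a second order inequality for the difference between a competitor and the radial solution. The second is a symmetry theorem for minimizers (Proposition \ref{prop:symmetry}), obtained by summing second variations along the conformal gradient fields of concentric spheres. Summing over such fields is an idea of Lawson and Simons \cite{LS}, applied to harmonic maps by Xin \cite{Xin}.

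For $N\ge10$ we use only classical results. For $N\le9$ we also use the buckling theorem of the preprint \cite{DSZ}, and the threshold comes from a compactness argument, so it is not explicit. We do not determine the exact threshold in any dimension.

Section \ref{sec:setting} contains the variational framework and the identity. The theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:plate} deals with compressed plates.

\section{Functional setting}\label{sec:setting}

We denote by $|\cdot|_p$ the norm of $L^p(\R^N)$, by $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\R^N)$, and by $\BB(R)$ the open ball of radius $R$ centred at $0$. We write $x=r\omega$ with $r=|x|$, and extend elements of $H^k_0(\Omega)$ by zero. Functions are real unless they are associated with a non-real eigenvalue or given by a complex formula. Put
\[
I_0(u):=|u|_2^2,\qquad I_1(u):=|\nabla u|_2^2,\qquad I_2(u):=|\Delta u|_2^2 .
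\]
Recall that $\nabla u$ and $D^2u$ vanish a.e. on $\{u=0\}$ if $u\in H^2(\R^N)$.

Let $\nu:=N/2-1$ and let $j_m:=j_{\nu,m}$ be the positive zeros of the Bessel function $J_\nu$. The facts about Bessel functions used below are in \cite[Chapter 10]{DLMF}. Schwarz symmetrization gives
\begin{equation}\label{eq:classical}
I_1(\phi)\ge j_1^2R^{-2}I_0(\phi)\quad\text{if }\phi\in H^1(\R^N)\text{ and }|\{\phi\ne0\}|\le|\BB(R)|.
\end{equation}

The next lemma is standard (cf. \cite[Section 2]{CD}). Set $P_\lambda:=I_2-(n+1)\lambda I_1+n\lambda^2I_0$.

\begin{Lem}\label{lem:var}
If $\lambda$ is a transmission eigenvalue, then $u:=w-v$ is nonzero, $(\Delta+n\lambda)(\Delta+\lambda)u=0$ in $\Omega$, and $P_\lambda(u)=0$. Moreover, $\Lambda(\Omega,n)$ exists, and $P_\lambda\ge0$ on $H^2_0(\Omega)$ for $0\le\lambda\le\Lambda(\Omega,n)$.
\end{Lem}

\begin{proof}
The first statement follows from $\Delta u+\lambda u=-\lambda(n-1)w$. The same formula recovers $w$, and then $v$, from any nonzero solution $u\in H_0^2(\Omega)$ of the fourth order equation.

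Since $|\Omega|<\infty$, $I_2^{1/2}$ is an equivalent norm on $H^2_0(\Omega)$, and $I_0,I_1$ are weakly continuous there. The infimum of $P_\lambda/I_2$ is continuous in $\lambda\ge0$ and equals $1$ at $0$. It is negative for large $\lambda$: if $\chi\in C_0^\infty(\Omega)$ and $k^2=(n+1)\lambda/2$, then
\[
P_\lambda(\chi e^{ikx_1})=|\Delta\chi|_2^2+4k^2|\partial_1\chi|_2^2-\tfrac14(n-1)^2\lambda^2|\chi|_2^2 .
\]
At its first zero the infimum is attained. This zero is therefore an eigenvalue, and by the first statement it is the least positive one.
\end{proof}

A dilation of $\Omega$ allows us to assume $n\lambda=1$. With $t=1/n$, the form $P_\lambda$ then becomes
\[
Q_t(u):=I_2(u)-(1+t)I_1(u)+tI_0(u).
\]
We consider it for all $t\in[0,1)$, and define
\[
c(t,V):=\inf\{Q_t(u)\ :\ u\in\cD(V),\ |u|_2=1\}.
\]
A \emph{minimizer} is a function $u\in\cD(V)\setminus\{0\}$ with $Q_t(u)=c(t,V)I_0(u)$.

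\begin{Lem}\label{lem:compact}
Up to translations and a subsequence, every minimizing sequence for $c(t,V)$ converges weakly in $H^2(\R^N)$ to a minimizer.
\end{Lem}

\begin{proof}
Since $I_1^2\le I_0I_2$, the infimum is finite and a minimizing sequence $(u_k)$ is bounded in $H^2(\R^N)$. For $p>2$ we have $1=|u_k|_2\le V^{1/2-1/p}|u_k|_p$. By Lions' lemma \cite[Part II, Lemma I.1]{Lions}, we may assume after translations that $u_k\weakto u\ne0$ and $u_k\to u$ a.e. Fatou's lemma gives $u\in\cD(V)$.

Let $F:=Q_t-c(t,V)I_0$, so that $F\ge0$ on $\cD(V)$ and $F(u_k)\to0$. Fix a smooth $\eta\colon\R^N\to[0,1]$ with $\eta=0$ on $\BB(1)$ and $\eta=1$ outside $\BB(2)$, and put $\eta_L:=\eta(\cdot/L)$. The form
\[
\phi\mapsto F(\phi)-F(\eta_L\phi)-\int_{\R^N}(1-\eta_L^2)|\Delta\phi|^2\,dx
\]
is a sum of integrals over $\BB(2L)$, each containing a factor $\phi$ or $\nabla\phi$. By Rellich's theorem it is sequentially weakly continuous. As $\eta_Lu_k\in\cD(V)$, we get
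\[
F(u)-F(\eta_Lu)\le\liminf_{k\to\infty}\big(F(u_k)-F(\eta_Lu_k)\big)\le0 .
\]
Letting $L\to\infty$ yields $F(u)\le0$.
\end{proof}

\subsection{The comparison identity}

The radial solution of $\Delta\vp+\vp=0$ with $\vp(0)=1$ is
\begin{equation}\label{eq:phi}
\vp(r)=\Gamma(\nu+1)(2/r)^\nu J_\nu(r)=\prod_{m\ge1}\big(1-r^2/j_m^2\big).
\end{equation}
Let $R_0:=j_{\nu+1,1}\in(j_1,j_2)$. Then $\vp'<0$ on $(0,R_0)$ and $\vp'>0$ on $(R_0,j_2]$. Put
\[
n_*:=j_2^2/j_1^2,\qquad t_*:=1/n_* .
\]
For $t\in[0,t_*]$ consider the Wronskian
\[
W_t(r):=r^{N-1}\big(\sqrt t\,\vp(r)\vp'(\sqrt t\,r)-\vp'(r)\vp(\sqrt t\,r)\big),\qquad W_t'(r)=(1-t)r^{N-1}\vp(r)\vp(\sqrt t\,r).
\]
It vanishes at $0$, increases strictly on $(0,j_1)$, and decreases strictly on $(j_1,j_2)$. Moreover, $W_t(R_0)\ge0\ge W_t(j_2)$, and $W_t(j_2)=0$ exactly when $t=t_*$. Hence $W_t$ has exactly one zero $R_t$ in $(0,j_2]$. It lies in $[R_0,j_2]$, depends continuously on $t$, and equals $j_2$ exactly when $t=t_*$. The notation is consistent at $t=0$.

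For $0\le t<t_*$ define $B_t:=\BB(R_t)$ and
\[
H_t(x):=\begin{cases}\vp(\sqrt t\,r)/\vp(\sqrt t\,R_t)&\text{if }r\le R_t,\\ \vp(r)/\vp(R_t)&\text{if }r\ge R_t,\end{cases}
\qquad U_t(x):=H_t(x)-\frac{\vp(r)}{\vp(R_t)} .
\]
Since $W_t(R_t)=0$, we have $H_t\in W^{2,\infty}(\R^N)$, $U_t\in H^2_0(B_t)$, and
\begin{equation}\label{eq:H}
(\Delta+1)U_t=(\Delta+1)H_t=(1-t)H_t\mathbf 1_{B_t}.
\end{equation}
In $B_t$, the function $U_t$ solves $(\Delta+t)(\Delta+1)U_t=0$. It is analytic there, so $U_t\ne0$ a.e. in $B_t$. The monotonicity of $\vp$ gives
\begin{equation}\label{eq:Hsign}
H_t\ge1\ \text{ in }B_t,\qquad |H_t|\le1\ \text{ in }\BB(j_2)\setminus B_t .
\end{equation}
Finally, let $E:=I_1-I_0$, and let $E(\cdot,\cdot)$ be the associated bilinear form.

\begin{Prop}\label{prop:identity}
Let $0\le t<t_*$ and $\tau:=1-t$. If $u\in H^2(\R^N)$ vanishes a.e. outside a set $A$ of finite measure, then
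\begin{align*}
\frac1\tau Q_t(u)+\tau\big(|A|-|B_t|\big)={}&E(u-U_t)+\frac1\tau\int_A(\Delta u+u-\tau H_t)^2\,dx\\
&+\tau\int_{A\setminus B_t}(1-H_t^2)\,dx+\tau\int_{B_t\setminus A}(H_t^2-1)\,dx .
\end{align*}
In particular, $Q_t(U_t)=0$.
\end{Prop}

\begin{proof}
The function $h:=\Delta u+u$ vanishes a.e. outside $A$, and
\begin{equation}\label{eq:QE}
Q_t(u)=|h|_2^2+\tau E(u).
\end{equation}
As $|A|<\infty$, we have $u\in W^{2,1}(\R^N)$. We may thus integrate by parts against $H_t$, and \eqref{eq:H} gives
\[
\int_{\R^N}H_th\,dx=\tau\int_{B_t}H_tu\,dx=-E(u,U_t).
\]
For $u=U_t$ this reads $E(U_t)=-\tau\int_{B_t}H_t^2\,dx$. Therefore
\[
E(u-U_t)=E(u)+2\int_AH_th\,dx-\tau\int_{B_t}H_t^2\,dx .
\]
The sum of the first two terms on the right-hand side of the identity is consequently
\[
\frac1\tau Q_t(u)+\tau\int_AH_t^2\,dx-\tau\int_{B_t}H_t^2\,dx .
\]
The sum of the other two is $\tau\int_A(1-H_t^2)\,dx-\tau\int_{B_t}(1-H_t^2)\,dx$. Adding them proves the identity. For the last statement take $u=U_t$ and $A=B_t$.
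\end{proof}

Applying the identity to $su$ with $A=\{u\ne0\}$, and using \eqref{eq:Hsign}, we obtain the following.

\begin{Lem}\label{lem:key}
Let $0\le t<t_*$, $u\in\cD(|B_t|)$, and $Q_t(u)\le0$. If $|H_t|\le1$ a.e. on $\{u\ne0\}\setminus B_t$, then $E(su-U_t)\le0$ for every $s\in\R$.
\end{Lem}

\section{Optimal domains for \eqref{eq}}\label{sec:main}

\begin{Th}\label{th:main}
For every $N\ge2$ there is $n_0=n_0(N)<\infty$ such that the following holds for all $n\ge n_0$. If $\Omega\subset\R^N$ is open, $0<|\Omega|<\infty$, and $\lambda\in\mathbb{C}$ is any transmission eigenvalue of $\Omega$, then
\begin{equation}\label{eq:main}
\Re\lambda\ \ge\ \Lambda(\Omega^*,n)=\frac{R_{1/n}^2}{n}\left(\frac{|\BB(1)|}{|\Omega|}\right)^{2/N}.
\end{equation}
Equality implies that $\lambda$ is real and that $\Omega$ is a ball up to a null set. In particular, \eqref{FK} holds.
\end{Th}

\begin{Th}\label{th:explicit}
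If $N\ge10$, then the conclusion of Theorem \ref{th:main} holds whenever
\begin{equation}\label{eq:range}
\frac{n-1}{n+1}\ \ge\ \frac1{N-5}\min\left\{2\sqrt{1+\frac{(N-3)^2}{N}},\ \ 2+\frac{N-3}{\sqrt2}\,(n_*-1)\right\}.
\end{equation}
\end{Th}

For example, \eqref{eq:range} is satisfied by $n\ge70$ if $N=10$, by $n\ge9$ if $N=12$, and by $n\ge3.3$ if $N=20$. Some restriction on $n$ is needed in every dimension. For $N=2$ this was shown in \cite{CD}.

\begin{Th}\label{th:failure}
Let $N\ge2$ and $n=n_*$. Then \eqref{FK} fails for some smooth bounded domain.
\end{Th}

Let $n_c(N)$ be the infimum of those $n_0>1$ for which \eqref{FK} holds for all $\Omega$ and all $n\ge n_0$. We have $j_m=\nu+|a_m|(\nu/2)^{1/3}+O(\nu^{-1/3})$ for fixed $m$, where $a_m$ are the zeros of the Airy function. The three theorems therefore give the size of the critical index.

\begin{Cor}
We have $n_*\le n_c(N)<\infty$ for every $N\ge2$. As $N\to\infty$,
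\[
n_*-1\le n_c(N)-1\le\big(\sqrt2+o(1)\big)(n_*-1),\qquad n_*-1\sim2^{4/3}\big(|a_2|-|a_1|\big)N^{-2/3}.
\]
\end{Cor}

\section{The proofs}\label{sec:proofs}

We call $t\in[0,t_*)$ \emph{rigid} if every $u\in\cD(|B_t|)$ with $Q_t(u)\le0$ is a multiple of a translate of $U_t$.

\begin{Lem}\label{lem:reduction}
If $t=1/n$ is rigid and $2tR_t^2<(1+t)j_1^2$, then the conclusion of Theorem \ref{th:main} holds for $n$.
\end{Lem}

\begin{proof}
Let $u$ be as in Lemma \ref{lem:var}. Since $P_\lambda(u)=0$, $\lambda$ is not a negative real number.

If $\lambda>0$, dilate $\Omega$ so that $n\lambda=1$, and take $u$ real. Then $Q_t(u)=0$. If $|\Omega|\le|B_t|$, rigidity shows that $\Omega$ contains a translate of $B_t$ up to a null set. So $|\Omega|\ge|B_t|$, with equality only for a ball. This says that $\lambda$ is at least the last expression in \eqref{eq:main}. The function $U_t$ shows that this value is an eigenvalue of $\Omega^*$, hence it equals $\Lambda(\Omega^*,n)$.

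If $\lambda\notin\R$, dilate so that $|\Omega|=|\BB(1)|$. The roots of the real polynomial $z\mapsto P_z(u)$ are $\lambda$ and $\bar\lambda$. By \eqref{eq:classical},
\[
\Re\lambda=\frac{1+t}{2}\,\frac{I_1(u)}{I_0(u)}\ge\frac{1+t}{2}\,j_1^2>tR_t^2 .\qedhere
\]
\end{proof}

We turn to the symmetry of minimizers. Let $\nabla_S$ and $\Delta_S$ be the gradient and the Laplacian of $\Sph^{N-1}$. For $i=1,\dots,N$, let $X_i:=\nabla_S\omega_i$, viewed also as a differential operator in the variable $\omega$, and let $\sigma^i_s$ be its flow. Define
\[
u^i_s(r\omega):=u\big(r\sigma^i_s(\omega)\big),\qquad G(u):=\left(\frac{x_i\partial_ju-x_j\partial_iu}{|x|}\right)_{1\le i<j\le N}.
\]

\begin{Lem}\label{lem:trace}
Let $N\ge5$ and $u\in H^2(\R^N)$. Then $u^i_s\in H^2(\R^N)$, the components of $G=G(u)$ belong to $H^1(\R^N)$, and $s\mapsto I_k(u_s^i)$ is smooth for $k=0,1,2$. The quantities
\[
S_k:=\frac12\sum_{i=1}^N\frac{d^2}{ds^2}I_k(u^i_s)\Big|_{s=0}
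\]
satisfy
\[
S_0=0,\qquad S_1=-(N-3)|G|_2^2,\qquad S_2\le-2(N-5)|\nabla G|_2^2-|G/r|_2^2 .
\]
\end{Lem}

\begin{proof}
For $u\in C_0^\infty(\R^N\setminus\{0\})$, a change of variables gives
\[
I_2(u^i_s)=\int_{\R^N}\Big(u_{rr}+\frac{N-1}{r}u_r+\frac1{r^2}L_su\Big)^2\rho_s(\omega)\,dx .
\]
Here $\rho_s$ is the Jacobian of $\sigma^i_{-s}$, and $L_s$ is a second order operator on the sphere with no term of order zero. Both depend smoothly on $s$. In particular, $r^{-2}L_su$ and its derivatives in $s$ are bounded by $C(|D^2u|+|\nabla u|/r)$, locally uniformly in $s$. Similar formulas hold for $I_0$ and $I_1$.

Hardy's inequality gives $|\nabla u/r|_2\le C|D^2u|_2$, and $C_0^\infty(\R^N\setminus\{0\})$ is dense in $H^2(\R^N)$. Hence these formulas extend to $H^2(\R^N)$, they are smooth in $s$, and each $S_k$ is a continuous quadratic form on $H^2(\R^N)$. The map $u\mapsto G(u)$ is continuous from $H^2$ to $H^1$ for the same reason. It is thus enough to consider finite sums
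\[
u=\sum_\alpha f_\alpha(r)Y_\alpha(\omega),\qquad f_\alpha\in C_0^\infty(0,\infty),
\]
where the $Y_\alpha$ are orthonormal in $L^2(\Sph^{N-1})$ and $-\Delta_SY_\alpha=\mu_\alpha Y_\alpha$. We omit the index $\alpha$ from now on, and write $\int$ for integration with respect to $r^{N-1}dr$.

Since $X_iY$ is the $i$-th Cartesian component of $\nabla_SY$, and $\div X_i=-(N-1)\omega_i$, we have
\begin{equation}\label{eq:X}
\sum_i\omega_iX_i=0,\qquad\sum_iX_i^2=\Delta_S,\qquad\sum_i\int_{\Sph^{N-1}}X_iY_\alpha\,X_iY_\beta\,d\omega=\mu_\alpha\delta_{\alpha\beta}.
\end{equation}
The Hessian of $\omega_i$ is $-\omega_i$ times the metric, and the Ricci curvature is $N-2$. The polarized Bochner formula therefore yields
\[
\Delta_SX_iY=(N-3-\mu)X_iY+2\mu\,\omega_iY .
\]
With $Df:=f''+(N-1)f'/r-\mu f/r^2$, this gives $\Delta(fY)=(Df)Y$ and
\begin{equation}\label{eq:comm}
\Delta(fX_iY)=\Big(Df+\frac{N-3}{r^2}f\Big)X_iY+\frac{2\mu}{r^2}f\,\omega_iY .
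\end{equation}
In bilinear notation, $S_k=\sum_iI_k(X_iu)+I_k(u,\Delta_Su)$. From \eqref{eq:X} and \eqref{eq:comm} we find $S_0=0$,
\[
S_1=\sum\mu\int\Big[-f\Big(Df+\frac{N-3}{r^2}f\Big)+fDf\Big]=-(N-3)\sum\mu\int\frac{f^2}{r^2},
\]
and
\begin{align*}
S_2&=\sum\mu\int\Big[\Big(Df+\frac{N-3}{r^2}f\Big)^2+\frac{4\mu f^2}{r^4}-(Df)^2\Big]\\
&=\sum\mu\int\Big[2(N-3)\frac{fDf}{r^2}+\big((N-3)^2+4\mu\big)\frac{f^2}{r^4}\Big].
\end{align*}
Put $g:=f/r$. Then
\[
\frac{fDf}{r^2}=g\Big(g''+\frac{N-1}{r}g'\Big)+\frac{2gg'}{r}+(N-1-\mu)\frac{g^2}{r^2},
\]
and integration by parts gives $\int r^{-2}fDf=-\int(g')^2-(\mu-1)\int g^2/r^2$. Therefore
\[
-S_2=\sum\mu\left[2(N-5)\int\Big((g')^2+\frac{\mu g^2}{r^2}\Big)+4\int(g')^2-(N-1)(N-3)\int\frac{g^2}{r^2}\right].
\]
By Hardy's inequality $4\int(g')^2\ge(N-2)^2\int g^2/r^2$, the last two terms in the bracket add up to at least $\int g^2/r^2$.

Finally, the operators $x_i\partial_j-x_j\partial_i$, $i<j$, are skew-adjoint on the sphere, they commute with $\Delta_S$, and their squares add up to $\Delta_S$. Hence
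\[
|G|_2^2=\sum\mu\int g^2,\qquad|G/r|_2^2=\sum\mu\int\frac{g^2}{r^2},\qquad|\nabla G|_2^2=\sum\mu\int\Big((g')^2+\frac{\mu g^2}{r^2}\Big),
\]
and the lemma follows.
\end{proof}

\begin{Prop}\label{prop:symmetry}
Let $N\ge6$, $t\in[0,1)$, $R>0$, and
\begin{equation}\label{eq:star}
(1+t)R^2\le\frac{2(N-5)}{N-3}\,j_1^2 .
\end{equation}
Then every minimizer for $c(t,|\BB(R)|)$ is radial about some point.
\end{Prop}

\begin{proof}
Let $u$ be a minimizer, $A:=\{u\ne0\}$, and $c:=c(t,|\BB(R)|)$. The function $y\mapsto\int_A(|x-y|-|x|)\,dx$ is of class $C^1$ and tends to $+\infty$ as $|y|\to\infty$. We move the origin to a point where it is minimal. Then $\int_A\omega\,dx=0$.

Let $V_i(s):=|\{u^i_s\ne0\}|$, which is the integral over $A$ of the Jacobian of $\sigma_{-s}^i$. Then
\[
V_i'(0)=(N-1)\int_A\omega_i\,dx=0,\qquad V_i''(0)=\int_A\div(X_i\div X_i)\,dx=(N-1)\int_A(N\omega_i^2-1)\,dx .
\]
Thus $b_i(s):=(V_i(s)/|A|)^{1/N}$ satisfies $b_i(0)=1$, $b_i'(0)=0$, and $\sum_ib_i''(0)=0$.

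The function $x\mapsto u^i_s(b_i(s)x)$ belongs to $\cD(|A|)\subset\cD(|\BB(R)|)$. Consequently,
\[
b_i(s)^{4-N}I_2(u^i_s)-(1+t)b_i(s)^{2-N}I_1(u^i_s)+(t-c)b_i(s)^{-N}I_0(u^i_s)\ge0,
\]
with equality at $s=0$. We take the second derivative at $s=0$ and sum over $i$. The terms containing $b_i''(0)$ cancel, and Lemma \ref{lem:trace} gives
\[
0\le S_2-(1+t)S_1\le-2(N-5)|\nabla G|_2^2+(1+t)(N-3)|G|_2^2-|G/r|_2^2 .
\]
As $G$ vanishes a.e. outside $A$, \eqref{eq:classical} and \eqref{eq:star} show that the right-hand side is at most $-|G/r|_2^2$. So $G=0$, that is, $u$ is radial.
\end{proof}

A radial competitor could still be supported on annuli. The comparison identity rules this out.

\begin{Lem}\label{lem:radial}
Let $N\ge3$ and $0\le t<t_*$, and assume that $2^{1/N}R_t<j_2$ and $R_t<\pi N$. If $u\in\cD(|B_t|)$ is radial and $Q_t(u)\le0$, then $u$ is a multiple of $U_t$.
\end{Lem}

\begin{proof}
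Assume $u\ne0$ and write $R:=R_t$. The profile of $u$ is of class $C^1$ on $(0,\infty)$. Let $b$ be the least $r\ge R$ with $u(r)=u'(r)=0$. The volume constraint gives $b^N-R^N\le R^N$, so $b<j_2$. The functions $u_1:=u\mathbf 1_{\BB(b)}$ and $u_2:=u-u_1$ belong to $\cD(|B_t|)$, and $Q_t(u)=Q_t(u_1)+Q_t(u_2)$.

Again by the volume constraint, $f(r):=r^{(N-1)/2}u_2(r)$ vanishes outside a set of length at most $R/N<\pi$. Hence
\[
\int_0^\infty(u_2')^2r^{N-1}\,dr=\int_0^\infty\Big((f')^2+\frac{(N-1)(N-3)}{4r^2}f^2\Big)\,dr\ge\Big(\frac{\pi N}{R}\Big)^2\int_0^\infty u_2^2\,r^{N-1}\,dr .
\]
By \eqref{eq:QE}, $Q_t(u_2)>0$ unless $u_2=0$. It follows that $u_1\ne0$, $Q_t(u_1)\le0$, and $E(u_1)\le0$.

Let $e$ be the first Dirichlet eigenfunction of $\BB(b)$. The second radial eigenvalue is $j_2^2/b^2>1$. So $E$ is positive definite on the radial functions in $H^1_0(\BB(b))$ that are orthogonal to $e$. In particular, $\langle u_1,e\rangle\ne0$, and there is $s$ with $\langle su_1-U_t,e\rangle=0$. By \eqref{eq:Hsign} and Lemma \ref{lem:key}, $E(su_1-U_t)\le0$. Thus $su_1=U_t$. Then $Q_t(u_1)=0$, and so $u_2=0$.
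\end{proof}

\begin{Lem}\label{lem:bessel}
Let $N\ge10$. There is $t_0\in(0,t_*)$ with the following properties.
\begin{enumerate}
\item[(1)] The radius $R=R_t$ satisfies \eqref{eq:star} for $t\in[0,t_0]$, with equality at $t_0$.
\item[(2)] For $t\in[0,t_0]$ we have $2^{1/N}R_t<j_2$ and $R_t<\pi N$.
\item[(3)] Condition \eqref{eq:range} implies $1/n\le t_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put
\[
p:=\frac{R_t^2}{j_1^2}-1,\qquad q:=1-\frac{tR_t^2}{j_1^2},\qquad\gamma_m:=\frac{j_m^2}{j_1^2}-1,\qquad\gamma:=\gamma_2=n_*-1,\qquad\delta:=\frac4{N-3}.
\]
For $0\le t<t_*$ we have $0<p<\gamma$ and $0<q\le1$. Condition \eqref{eq:star} for $R_t$ reads $q-p\ge\delta$.

The equation $W_t(R_t)=0$ says that $r\vp'(r)/\vp(r)$ takes the same value at $R_t$ and at $\sqrt t\,R_t$. By \eqref{eq:phi}, this is equivalent to
\begin{equation}\label{eq:secular}
\frac1{pq}=\sum_{m\ge2}\frac{1+\gamma_m}{(\gamma_m-p)(\gamma_m+q)} .
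\end{equation}
We shall use Calogero's sum rule $\sum_{m\ge2}1/\gamma_m=N/4$, see \cite{Calogero}. To check it, write $\vp(r)=\Psi(r^2)$, so that $4z\Psi''+2N\Psi'+\Psi=0$. At $z=j_1^2$, the equation and the product \eqref{eq:phi} give
\[
-\frac{N}{4j_1^2}=\frac{\Psi''}{2\Psi'}=\sum_{m\ge2}\frac1{j_1^2-j_m^2}.
\]
The $m$-th term in \eqref{eq:secular} exceeds $1/\gamma_m$, and the term $m=2$ alone shows that $p<(\gamma-p)(1+\gamma/q)$. Hence
\begin{equation}\label{eq:pq}
pq<\frac4N,\qquad\text{and}\qquad p<\frac{\gamma}{\sqrt2}\ \text{ if }q\ge p .
\end{equation}

(1) At $t=0$ we have $q=1$, so $q-p>1-4/N\ge\delta$. At $t=t_*$ we have $q-p=-\gamma<0$. We let $t_0$ be the first $t$ at which $q-p=\delta$.

(2) Testing the Dirichlet quotient of $\BB(1)$ with $1-r^2$ gives $j_1^2\le N(N+4)/2\le0.7N^2$. By \eqref{eq:star}, $R_t^2<2j_1^2<\pi^2N^2$. Next, put $y:=1/N\le0.1$. As $\nu>1/2$, Sturm's comparison theorem gives $j_2-j_1>\pi$. Hence
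\[
\gamma>(1+3.75y)^2-1>y(7.5+14y).
\]
By convexity, $2^{2y}\le1+1.5y$, and $p<0.71\gamma$ by \eqref{eq:pq}. Therefore
\[
\frac{j_2^2-2^{2/N}R_t^2}{j_1^2}>\gamma(0.29-1.065y)-1.5y>y\big[(7.5+14y)(0.29-1.065y)-1.5\big].
\]
The bracket is concave in $y$ and exceeds $0.1$ at $y=0$ and at $y=0.1$. So it is positive.

(3) At $t=t_0$ we have $t_0=(1-q)/(1+p)$, and therefore
\[
\frac{1-t_0}{1+t_0}=\frac{p+q}{2-\delta}=\frac{N-3}{2(N-5)}\,(p+q).
\]
By \eqref{eq:pq}, $(p+q)^2=\delta^2+4pq<\delta^2+16/N$ and $p+q=2p+\delta<\sqrt2\,\gamma+\delta$. Thus $(1-t_0)/(1+t_0)$ is smaller than the right-hand side of \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
We show that every $t\in[0,t_0]$ is rigid. Since $Q_t(U_t)=0$, we have $c(t,|B_t|)\le0$. By Proposition \ref{prop:symmetry} and Lemmas \ref{lem:radial} and \ref{lem:bessel}, every minimizer is a multiple of a translate of $U_t$. A minimizer exists by Lemma \ref{lem:compact}, so $c(t,|B_t|)=0$. Consequently, every nonzero $u\in\cD(|B_t|)$ with $Q_t(u)\le0$ is a minimizer, and $t$ is rigid.

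Moreover, \eqref{eq:star} gives $2tR_t^2\le4tj_1^2/(1+t)<(1+t)j_1^2$. We conclude by Lemma \ref{lem:bessel}(3) and Lemma \ref{lem:reduction}.
\end{proof}

In the remaining dimensions we start from $t=0$. We need the following three results, valid for open sets $\Omega\subset\R^N$ with $0<|\Omega|<\infty$.
\begin{itemize}
\item[(a)] \cite[Theorem 1.1]{DSZ} If $2\le N\le47$, then $I_2(u)\ge R_0^2j_1^{-2}\lambda_1^D(\Omega)\,I_1(u)$ for every $u\in H^2_0(\Omega)$.
\item[(b)] \cite{BDV} We have $\lambda_1^D(\Omega)\ge\lambda_1^D(\Omega^*)\big(1+\kappa_N\mathcal A(\Omega)^2\big)$, where $\kappa_N>0$ and $\mathcal A(\Omega):=\inf_y|\Omega\,\triangle\,(\Omega^*+y)|/|\Omega|$.
\item[(c)] \cite[Theorem 9.1.3]{AH} A function $u\in H^2(\R^N)$ belongs to $H^2_0(\Omega)$ if an $H^2$-quasicontinuous representative of $u$ and an $H^1$-quasicontinuous representative of $\nabla u$ vanish outside $\Omega$.
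\end{itemize}
From now on, $e$ is the positive first Dirichlet eigenfunction of $B_0$. The second Dirichlet eigenvalue of $B_0$ equals $1$, and its eigenspace is $Z:=\operatorname{span}\{\partial_1U_0,\dots,\partial_NU_0\}$. Hence
\begin{equation}\label{eq:gap}
E(\psi)\ge0\quad\text{if }\psi\in H^1_0(B_0)\text{ and }\langle\psi,e\rangle=0,\quad\text{with equality only for }\psi\in Z .
\end{equation}
Note also that $U_0=1-\vp/\vp(R_0)>0$ in $B_0$, so $\langle U_0,e\rangle>0$.

\begin{Lem}\label{lem:zero}
If $2\le N\le9$, then $t=0$ is rigid. In particular, $c(0,|B_0|)=0$.
\end{Lem}

\begin{proof}
Let $u\in\cD(|B_0|)\setminus\{0\}$ with $Q_0(u)\le0$, and let $A:=\{u\ne0\}$. The set where the representatives of $u$ and $\nabla u$ do not both vanish differs from $A$ by a null set. By (c) and outer regularity, there are open sets $\Omega_k$ with $u\in H^2_0(\Omega_k)$ and $|\Omega_k\triangle A|\to0$. By (a), $\lambda_1^D(\Omega_k)\le j_1^2/R_0^2=\lambda_1^D(B_0)$. As $|\Omega_k|\to|A|\le|B_0|$, (b) implies $|A|=|B_0|$ and $\mathcal A(\Omega_k)\to0$. After a translation, $A=B_0$ up to a null set, and so $u\in H^2_0(B_0)$.

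It remains to recall why the first buckling eigenvalue of a ball is simple. By \eqref{eq:H}, $E(\partial_iu,U_0)=-\int_{B_0}\partial_iu\,dx=0$, while $E(U_0)=-|B_0|$. Choose $s_i$ with $\langle\partial_iu-s_iU_0,e\rangle=0$. By \eqref{eq:gap},
\[
0\le\sum_iE(\partial_iu-s_iU_0)=Q_0(u)-|B_0|\sum_is_i^2\le0 .
\]
So $s_i=0$ and $\nabla u=M\nabla U_0$ for a constant matrix $M$. Taking Fourier transforms, we see that $M\xi$ is parallel to $\xi$ for a.e. $\xi$. Thus $M$ is a multiple of the identity, and $u$ is a multiple of $U_0$.
\end{proof}

The next proof follows the usual scheme for excluding solutions near a nondegenerate one, cf. \cite{BE}. Lemma \ref{lem:key} allows us to run it without any information on the boundaries of the supports.

\begin{Lem}\label{lem:small}
If $2\le N\le9$, then there is $t_0>0$ such that every $t\in[0,t_0]$ is rigid.
\end{Lem}

\begin{proof}
The function $\vp^2+(\vp')^2$ has derivative $-2(N-1)(\vp')^2/r$, so it is strictly decreasing. Hence $\sup_{r\ge j_2}|\vp(r)|<|\vp(R_0)|$. Since $R_t\to R_0$ as $t\to0$, this and \eqref{eq:Hsign} give
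\begin{equation}\label{eq:Hglobal}
|H_t|\le1\quad\text{in }\R^N\setminus B_t\quad\text{for all small }t .
\end{equation}

Suppose that the lemma is false. Then there are $t_k\to0$ and $u_k\in\cD(|B_{t_k}|)$ with $|u_k|_2=1$ and $Q_{t_k}(u_k)\le0$, such that $u_k$ is not a multiple of a translate of $U_{t_k}$. The sequence $(u_k)$ is bounded in $H^2(\R^N)$. With $\theta_k:=R_{t_k}/R_0\to1$, the functions $\theta_k^{N/2}u_k(\theta_k\,\cdot)$ form a minimizing sequence for $c(0,|B_0|)=0$. By Lemmas \ref{lem:compact} and \ref{lem:zero}, after passing to a subsequence, translating, and multiplying by a constant, we have $u_k\weakto U_0$ in $H^2(\R^N)$ and $u_k\to U_0$ a.e. Since $U_0>0$ in $B_0$, we get $|\{u_k\ne0\}\cap B_0|\to|B_0|$. The volume constraint then gives
\begin{equation}\label{eq:outside}
\big|\big(\{u_k\ne0\}\cup B_{t_k}\big)\setminus B_0\big|\to0 .
\end{equation}
By \eqref{eq:outside}, the H\"older and Sobolev inequalities, and Rellich's theorem in $B_0$, we have $u_k\to U_0$ in $L^2(\R^N)$. Note also that $U_{t_k}\to U_0$ in $H^1(\R^N)$.

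The $C^1$ functions $y\mapsto\langle u_k(\cdot+y),U_{t_k}\rangle$ converge uniformly to $y\mapsto\langle U_0(\cdot+y),U_0\rangle$. The limit has compact support and attains its maximum only at $0$. So these functions attain their maxima at points $y_k\to0$. We replace $u_k$ with $u_k(\cdot+y_k)$. This preserves \eqref{eq:outside} and the convergence in $L^2$, and gives $\langle u_k,\partial_iU_{t_k}\rangle=0$ for all $i$. Now put
\[
\phi_k:=s_ku_k-U_{t_k},\qquad s_k:=\frac{\langle U_{t_k},e\rangle}{\langle u_k,e\rangle}\to1 .
\]
By assumption $\phi_k\ne0$, and $\phi_k$ is orthogonal to $e$ and to all $\partial_iU_{t_k}$. By \eqref{eq:Hglobal} and Lemma \ref{lem:key}, $E(\phi_k)\le0$ for large $k$.

Thus $\psi_k:=\phi_k/|\phi_k|_2$ satisfies $|\nabla\psi_k|_2\le|\psi_k|_2=1$. Along a subsequence, $\psi_k\weakto\psi$ in $H^1(\R^N)$. Using \eqref{eq:outside} as before, we get $\psi_k\to\psi$ in $L^2(\R^N)$ and $\psi=0$ a.e. outside $B_0$. Hence $\psi\in H^1_0(B_0)$, $|\psi|_2=1$, $E(\psi)\le0$, and $\psi$ is orthogonal to $e$ and to $Z$. This contradicts \eqref{eq:gap}.
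\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $N\ge10$, every $t\in[0,t_0]$ is rigid by the proof of Theorem \ref{th:explicit}. For $N\le9$ this is Lemma \ref{lem:small}. Since $2tR_t^2\to0$ as $t\to0$, Lemma \ref{lem:reduction} applies for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:failure}]
Let $t=t_*$, and let $B=\BB(R)$ be the ball with $n\Lambda(B,n)=1$. Let $\mathcal K\ne\{0\}$ be the space of solutions $u\in H^2_0(B)$ of $(\Delta+1)(\Delta+t)u=0$. Its elements are smooth in $\overline B$, and their components along spherical harmonics again belong to $\mathcal K$.

We claim that $\mathcal K$ contains a nonzero function $f(r)Y(\omega)$, where $Y$ is a spherical harmonic of positive degree. The radial solutions of the equation are the combinations of $\vp(r)$ and $\vp(\sqrt t\,r)$. So a nonzero clamped radial solution exists on $\BB(b)$ if and only if $W_t(b)=0$. The least such $b$ is $j_2$, hence $R\le j_2$. If $R<j_2$, then $\mathcal K$ has no nonzero radial element and the claim follows. If $R=j_2$, let $u_*\in\mathcal K$ be radial and nonzero. Since $\vp(R)=\vp(\sqrt t\,R)=0$, we have $\Delta u_*=0$ on $\partial B$, so $u_*''(R)=0$. Then $\partial_1u_*=u_*'(r)\omega_1\in\mathcal K$, which proves the claim.

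Suppose that \eqref{FK} holds for all smooth bounded domains. Let $h$ be a nonconstant homogeneous harmonic polynomial, and let $\Phi_s$ be the local flow of $\nabla h$, which preserves volume. By Lemma \ref{lem:var}, $Q_t\ge0$ on $H^2_0(\Phi_s(B))$. For $u\in\mathcal K$ we have $Q_t(u)=0$. Differentiating and integrating by parts, as in Hadamard's formula, we get
\[
0=\frac{d}{ds}Q_t(u\circ\Phi_{-s})\Big|_{s=0}=-\int_{\partial B}|\Delta u|^2\,\partial_rh\,dS .
\]
As $h$ is arbitrary, $|\Delta u|$ is constant on $\partial B$ for every $u\in\mathcal K$.

For $u=fY$ we have $\Delta u=f''(R)Y$ on $\partial B$. Since $Y$ has zeros, $f''(R)=0$. But then $\partial_1u\in\mathcal K$, and $\Delta\partial_1u=f'''(R)\,\omega_1Y$ on $\partial B$. So $f'''(R)=0$ as well. Thus $f$ solves a linear fourth order ordinary differential equation with zero Cauchy data at $R$. This gives $f=0$, a contradiction.
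\end{proof}

\section{The compressed plate problem}\label{sec:plate}

The first eigenvalue of a clamped plate under a uniform compression $\alpha>0$, that is, of $\Delta^2+\alpha\Delta$ on $H^2_0(\Omega)$, is
\[
\Gamma_\alpha(\Omega):=\min_{u\in H^2_0(\Omega)\setminus\{0\}}\frac{I_2(u)-\alpha I_1(u)}{I_0(u)} .
\]
The buckling load of $\BB(1)$ is $R_0^2$, and $\Gamma_\alpha(\BB(1))<0$ for $\alpha>R_0^2$. In the plane, the computations in \cite{ABF} suggested that the disk remains optimal for some compressions in this range, and this follows from \cite{CD}. Our results give the same conclusion in all dimensions.

\begin{Th}
For every $N\ge2$ there is $\alpha_0>R_0^2$ such that
\[
\Gamma_\alpha(\Omega)\ge\Gamma_\alpha(\BB(1))
\]
for all $\alpha\in[R_0^2,\alpha_0]$ and all open sets $\Omega\subset\R^N$ with $|\Omega|=|\BB(1)|$. Equality implies that $\Omega$ is a ball up to a null set. If $N\ge10$, one can take $\alpha_0=\frac{2(N-5)}{N-3}j_1^2$, which is asymptotic to twice the buckling load as $N\to\infty$.
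\end{Th}

\begin{proof}
Let $t_0$ be as in Lemma \ref{lem:bessel} or Lemma \ref{lem:small}, and put $\alpha_0:=(1+t_0)R_{t_0}^2>R_0^2$. By continuity, every $\alpha\in[R_0^2,\alpha_0]$ equals $(1+t)R_t^2$ for some $t\in[0,t_0]$. This $t$ is rigid. After a dilation by $R_t$, rigidity says that
\[
I_2(u)-\alpha I_1(u)\ge-tR_t^4\,I_0(u)\quad\text{for all }u\in\cD(|\BB(1)|),
\]
with equality exactly for the multiples of the translates of $U_t(R_t\,\cdot)$. The inequality and its equality case follow. The value of $\alpha_0$ for $N\ge10$ is given by Lemma \ref{lem:bessel}(1), and $R_0/j_1\to1$ by \eqref{eq:pq} at $t=0$.
\end{proof}

\end{document}
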